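\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title[A short proof of the comparison principle]{A short proof of the comparison principle for the pluripotential complex Monge-Amp\`ere flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a short proof of Kang's comparison principle for pluripotential complex Monge-Amp\`ere flows with a general measure on the right-hand side. It rests on the monotonicity in time of a weighted integral of $(u-v)^+$, which follows from the Bedford--Taylor comparison principle and the convexity of the exponential. The proof needs neither the semi-concavity of the subsolution nor a bound on the time derivative of the boundary data.
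\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to simplify the uniqueness part of parabolic pluripotential theory. Guedj, Lu and Zeriahi \cite{GLZ21} proved a comparison principle for complex Monge-Amp\`ere flows with an $L^p$ density, and Kang \cite{Ka25b} extended it to measures dominated by the Monge-Amp\`ere measure of a bounded plurisubharmonic function. We derive both results from one integral inequality.

The setting is that of \cite{GLZ21, Ka25b}, with fewer restrictions on the data. Let $\Omega\subset\mathbb C^n$ be a bounded domain, let $0<T<+\infty$, and let $\mu$ be a positive Borel measure on $\Omega$ which is finite on compact sets. We write $\Omega_T=(0,T)\times\Omega$ and $u_t=u(t,\cdot)$. A function $u$ on $\Omega_T$ is a \textit{parabolic potential}, written $u\in\mathcal P(\Omega_T)$, if
\begin{itemize}
\item each slice $u_t$ is plurisubharmonic in $\Omega$,
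\item on each compact interval $J\subset(0,T)$, the functions $u(\cdot,z)$ are Lipschitz with a constant independent of $z$.
\end{itemize}
It is \textit{locally uniformly semi-concave} if for each such $J$ there is a constant $C_J$ for which all the functions $t\mapsto u(t,z)-C_Jt^2$ are concave on $J$.

Let $F(t,z,r)$ be continuous on $[0,T)\times\Omega\times\mathbb R$ and non-decreasing in $r$. For all $S<T$ and $R>0$, we assume that on $[0,S]\times\Omega\times[-R,R]$ the function $F$ is bounded and there is a constant $\kappa$ with
\begin{equation}\label{F}
|F(t,z,r)-F(t',z,r')|\le\kappa\,(|t-t'|+|r-r'|).
\end{equation}
The flow under consideration is
\begin{equation}\label{flow}
dt\wedge(dd^cu)^n=e^{\partial_tu+F(t,z,u)}\,dt\wedge d\mu .
\end{equation}
A bounded parabolic potential is a \textit{subsolution} if it satisfies \eqref{flow} with $\ge$ in place of $=$, and a \textit{supersolution} if it does so with $\le$. Let $h$ be a real function on $([0,T)\times\partial\Omega)\cup(\{0\}\times\Omega)$ such that $h(0,\cdot)$ is bounded and plurisubharmonic in $\Omega$. We say that $u$ has \textit{Cauchy-Dirichlet boundary data} $h$ if
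\begin{equation}\label{data}
\begin{cases}
\lim_{(t,z)\to(\tau,\zeta)}u(t,z)=h(\tau,\zeta)\ \text{ for all }(\tau,\zeta)\in[0,T)\times\partial\Omega,\\
\lim_{t\to0+}u_t=h(0,\cdot)\ \text{ in }L^1(\Omega,d\mu).
\end{cases}
\end{equation}

In \cite{Ka25b} it is assumed in addition that $\Omega$ is strictly pseudoconvex, that $F$ is semi-convex in $(t,r)$, and that the boundary data satisfy some continuity and Lipschitz conditions. The main result there is the following.

\begin{theorem}[{\cite[Theorem 1.2]{Ka25b}}]\label{kang}
Under these additional assumptions, suppose that $\mu\le(dd^c\varphi)^n$ for some $\varphi\in PSH(\Omega)\cap L^\infty(\Omega)$ tending to $0$ at $\partial\Omega$. Let $u$ be a subsolution and $v$ a supersolution, both locally uniformly semi-concave, with boundary data $h_1\le h_2$. If $t|\partial_th_1|$ is bounded on $(0,T)\times\partial\Omega$, then $u\le v$.
\end{theorem}

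We prove the following statement, which contains Theorem \ref{kang}.

\begin{theorem}\label{main}
Let $u,v\in\mathcal P(\Omega_T)\cap L^\infty(\Omega_T)$ have Cauchy-Dirichlet boundary data $h_1$ and $h_2$. Suppose that
\begin{enumerate}
\item[(a)] $v$ is locally uniformly semi-concave in $(0,T)$,
\item[(b)] $dt\wedge(dd^cu)^n\ge e^{\partial_tu+F(t,z,u)}dt\wedge d\mu$ in $\Omega_T$,
\item[(c)] $dt\wedge(dd^cv)^n\le e^{\partial_tv+F(t,z,v)}dt\wedge d\mu$ in $\Omega_T$.
\end{enumerate}
Then $h_1\le h_2$ implies $u\le v$ in $\Omega_T$.
\end{theorem}

Theorem \ref{main} also contains \cite[Theorem 6.6]{GLZ21}, where $d\mu=g\,dV$ with $g\in L^p$, $p>1$. Indeed, for uniformly bounded functions, convergence in $L^1(dV)$ implies convergence in $L^1(g\,dV)$. Applying the theorem twice gives uniqueness.

\begin{corollary}
For given Cauchy-Dirichlet boundary data, \eqref{flow} has at most one bounded, locally uniformly semi-concave solution.
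\end{corollary}

\begin{remark}
The proof of Theorem \ref{kang} in \cite{Ka25b} studies the first time at which $u$ exceeds $v$. This requires $\partial_tu$ to be Lipschitz in $t$, so $u$ is rescaled and mollified in time. Dinew's mixed inequality \cite{Di09}, Jensen's inequality and the semi-convexity of $F$ are then used to carry the equation over to the mollified function. A separate lemma \cite[Lemma 3.6]{Ka25b} is needed to show that the first time is positive.

We use none of these steps. Instead we show that, once $v$ is translated in time,
\begin{equation}\label{quantity}
t\longmapsto\int_\Omega(u_t-v_t-\delta)^+\,e^{\partial_tv+F(t,z,v)-Ct}\,d\mu
\end{equation}
is non-increasing for suitable constants $\delta$ and $C$. Only first derivatives of $u$ enter, so $u$ is never regularized. Since \eqref{quantity} is an $L^1(d\mu)$ quantity, the initial condition for $u$ is used exactly as it is given in \eqref{data}.
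\end{remark}

We end with some background and the sources of our ideas. Weak solutions of \eqref{flow} are motivated by the K\"ahler-Ricci flow on singular varieties \cite{ST17}. They were studied by viscosity methods in \cite{EGZ15} and by pluripotential methods in \cite{GLZ20, GLZ21}, and existence for general measures is treated in \cite{Ka25}. The recent comparison principles of Kang \cite{Ka26} on compact K\"ahler manifolds and of Sun \cite{Su26} for Hessian flows also go through mixed inequalities, and assume that both functions are semi-concave.

The translation of $v$ in time and the barrier argument of Section \ref{initial} are adapted from \cite[Lemma 6.9]{GLZ21} and \cite[Lemma 3.3]{Ka25b}. Integrating over the slices of $\{v<u\}$ and concluding by domination is taken from \cite[Lemma 3.4]{Ka25b}. Estimating the integral of $(u-v)^+$ is a classical method for nonlinear diffusion equations; see for instance \cite{Ot96}. What we add is the weight in \eqref{quantity}, together with the observation that the semi-concavity of $v$ makes it monotone.

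\medskip
\textbf{Organization.} Section 2 rewrites the parabolic inequalities on time slices and states the elliptic result that we use. Section 3 contains the weighted inequality, a lower bound for supersolutions near $t=0$, and the proof of Theorem \ref{main}.

\section{The Parabolic Operator on Time Slices}

\begin{definition}[{\cite[Definition 2.2]{GLZ21}}]
For $u\in\mathcal P(\Omega_T)\cap L^\infty(\Omega_T)$, the Radon measure $dt\wedge(dd^cu)^n$ is given by
\[
\int_{\Omega_T}\chi\,dt\wedge(dd^cu)^n=\int_0^Tdt\int_\Omega\chi(t,\cdot)\,(dd^cu_t)^n,\qquad\chi\in C_c(\Omega_T).
\]
\end{definition}

Such a function $u$ is Borel, being continuous in $t$ and Borel in $z$. To have a time derivative at every point, we set
\[
\dot u(t,z):=\limsup_{k\to\infty}k\bigl(u(t+\tfrac1k,z)-u(t,z)\bigr).
\]
This is a Borel function, bounded on $J\times\Omega$ for each $J\Subset(0,T)$. For every $z$ it equals $\partial_tu(t,z)$ for a.e.\ $t$, so it represents $\partial_tu$ in \eqref{flow}. If $u$ is semi-concave in $t$, then $\dot u$ is the right derivative everywhere.

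The next lemma is standard (compare \cite[Proposition 3.2]{GLZ21}). We use it below without further mention.

\begin{lemma}
A bounded parabolic potential $u$ is a subsolution if and only if
\begin{equation}\label{slice}
(dd^cu_t)^n\ge e^{\dot u_t+F(t,\cdot,u_t)}\,d\mu\quad\text{in }\Omega
\end{equation}
for a.e.\ $t$. The same holds for supersolutions, with the inequality reversed.
\end{lemma}

\begin{proof}
Sufficiency follows by integrating in $t$. Conversely, fix $0\le\chi\in C_c(\Omega)$ and test the parabolic inequality against $\alpha(t)\chi(z)$ for all $0\le\alpha\in C_c((0,T))$. This shows that \eqref{slice}, tested against $\chi$, holds for a.e.\ $t$. It remains to let $\chi$ run through a countable family which, for each set of a compact exhaustion of $\Omega$, is uniformly dense among the non-negative continuous functions supported in that set.
\end{proof}

Apart from the basic properties of the Monge-Amp\`ere operator, we need only the classical comparison and domination principles of Bedford and Taylor \cite[Section 4]{BT82}; see also \cite[Theorem 3.29, Corollary 3.31]{GZ17}.

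\begin{theorem}\label{BT}
Let $\phi,\psi\in PSH(\Omega)\cap L^\infty(\Omega)$ satisfy $\liminf_{z\to\partial\Omega}(\psi-\phi)\ge0$. Then
\[
\int_{\{\psi<\phi\}}(dd^c\phi)^n\le\int_{\{\psi<\phi\}}(dd^c\psi)^n.
\]
If the right-hand side is zero, then $\phi\le\psi$ in $\Omega$.
\end{theorem}

\section{Proof of the Comparison Principle}

\subsection{A weighted integral inequality}

We first treat a supersolution whose Lipschitz and semi-concavity constants stay bounded as $t\to0$.

\begin{lemma}\label{key}
Let $0<S<T$, and let $u$ be a subsolution and $v$ a supersolution in $\Omega_S$. Suppose that there are a constant $L$ and a compact set $K\subset\Omega$ such that
\begin{enumerate}
\item[(i)] for every $z\in\Omega$, $v(\cdot,z)$ is $L$-Lipschitz and $t\mapsto v(t,z)-Lt^2$ is concave on $(0,S)$,
\item[(ii)] $u\le v$ on $(0,S)\times(\Omega\setminus K)$,
\item[(iii)] $\int_K(u_t-v_t)^+d\mu\to0$ as $t\to0+$.
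\end{enumerate}
Then $u\le v$ in $\Omega_S$.
\end{lemma}

\begin{proof}
By (i), $\dot v-2Lt$ is bounded, non-increasing and right-continuous in $t$. By (i) and \eqref{F}, $t\mapsto F(t,z,v(t,z))$ is Lipschitz, uniformly in $z$. Hence, for $C$ large, the weight
\[
\rho:=e^{\dot v+F(t,z,v)-Ct}
\]
is positive, bounded, and non-increasing and right-continuous in $t$.

Put $w:=(u-v)^+$ and $E_t:=\{v_t<u_t\}\subset K$. On $E_t$, the convexity of the exponential and the monotonicity of $F$ give
\[
e^{Ct}\rho\,(\dot u-\dot v)\le e^{F(t,z,v)}\bigl(e^{\dot u}-e^{\dot v}\bigr)\le e^{\dot u+F(t,z,u)}-e^{\dot v+F(t,z,v)}.
\]
Integrating over $E_t$ and using Theorem \ref{BT}, we get for a.e.\ $t$
\begin{equation}\label{sign}
e^{Ct}\int_{E_t}\rho_t\,(\dot u_t-\dot v_t)\,d\mu\le\int_{E_t}(dd^cu_t)^n-\int_{E_t}(dd^cv_t)^n\le0 .
\end{equation}

Let $0<a<b<S$. For fixed $z$, the function $w(\cdot,z)$ is Lipschitz on $[a,b]$, with derivative $\mathbf 1_{\{v<u\}}(\dot u-\dot v)$ almost everywhere. Since $w\ge0$ and $\rho(\cdot,z)$ is non-increasing, integration by parts in $t$ gives
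\[
\rho_bw_b-\rho_aw_a=\int_a^b\rho\,\partial_tw\,dt+\int_{(a,b]}w\,d\rho\le\int_a^b\mathbf 1_{\{v<u\}}\,\rho\,(\dot u-\dot v)\,dt .
\]
The last integrand is bounded on $[a,b]\times K$. Integrating over $K$, we obtain from Fubini's theorem and \eqref{sign}
\[
\int_K\rho_bw_b\,d\mu\le\int_K\rho_aw_a\,d\mu .
\]
The right-hand side tends to $0$ as $a\to0$, by (iii) and the boundedness of $\rho$. Thus $\mu(E_b)=0$ for every $b\in(0,S)$.

Since $v$ is a supersolution, it follows that $\int_{E_t}(dd^cv_t)^n=0$ for a.e.\ $t$. For these $t$, Theorem \ref{BT} gives $u_t\le v_t$ in $\Omega$. Continuity in $t$ extends this to all $t$.
\end{proof}

\subsection{Initial behavior of supersolutions}\label{initial}

For the rest of the paper, $u$ and $v$ are as in Theorem \ref{main}, with $h_1\le h_2$. We write $u_0=h_1(0,\cdot)$ and $v_0=h_2(0,\cdot)$. Fix $\delta>0$ and $0<S<S'<T$. Let $M$ be an upper bound for $F$, and $\kappa$ the constant in \eqref{F}, on $[0,S']\times\Omega\times[-R,R]$, where $R=\sup|v|$.

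There are a compact set $K\subset\Omega$ and a number $0<\sigma<\min\{S,S'-S\}$ such that
\begin{equation}\label{lateral}
\max\{u(t,z),v(t,z)\}\le v(t',z)+\delta
\end{equation}
whenever $z\in\Omega\setminus K$, $t,t'\in(0,S']$ and $|t-t'|\le\sigma$. Otherwise \eqref{lateral} would fail along sequences $z_j\to\zeta\in\partial\Omega$ and $t_j,t_j'\to\tau\in[0,S']$. Then \eqref{data} would give $\max\{h_1,h_2\}\ge h_2+\delta$ at $(\tau,\zeta)$, which is impossible.

For $0<s<\sigma$, define
\[
V^s(t,z):=v(t+s,z)+\kappa st\quad\text{in }\Omega_S .
\]
For every constant $c\ge0$, the monotonicity of $F$ and \eqref{F} give
\[
\dot V^s(t,z)+F(t,z,V^s(t,z)+c)\ge\dot v(t+s,z)+F(t+s,z,v(t+s,z)).
\]
So $V^s+c$ is a supersolution in $\Omega_S$. Since $[s,S+s]$ is compact in $(0,T)$, it satisfies condition (i) of Lemma \ref{key}, and $V^s_t\to v_s$ uniformly as $t\to0+$.

\begin{lemma}\label{lower}
There is a constant $A>0$ such that, for every $t\in(0,\sigma)$,
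\[
v_0\le v_t+2\delta+At\quad\mu\text{-a.e.\ in }\Omega.
\]
\end{lemma}

\begin{proof}
Choose a time $t_0$ at which $u$ satisfies \eqref{slice}. The exponent there is bounded on $\Omega$, so $(dd^cu_{t_0})^n$ dominates a positive multiple of $\mu$. Subtracting a constant from $u_{t_0}$ and multiplying by a small positive number, we find $\phi\in PSH(\Omega)$ and $A>0$ with
\[
-\delta\le\phi\le0,\qquad(dd^c\phi)^n\ge e^{M-A}d\mu .
\]
For $0<s<\sigma$, put $U^s(t,z):=v_s(z)+\phi(z)-At$ in $\Omega_\sigma$. We have $U^s\le v_s\le R$, hence
\[
(dd^cU^s_t)^n\ge(dd^c\phi)^n\ge e^{M-A}d\mu\ge e^{\dot U^s_t+F(t,\cdot,U^s_t)}d\mu .
\]
Thus $U^s$ is a subsolution. We apply Lemma \ref{key} in $\Omega_\sigma$ to $U^s$ and $V^s+\delta$. As $U^s\le v_s$, condition (ii) follows from \eqref{lateral}, and (iii) from the uniform convergence $V^s_t\to v_s$. We get $U^s\le V^s+\delta$, and therefore
\[
v_s\le v_{t+s}+2\delta+(A+\kappa s)t,\qquad 0<t<\sigma .
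\]
Now fix $t$ and let $s\to0$. Then $v_s\to v_0$ in $L^1(d\mu)$ and $v_{t+s}\to v_t$ uniformly, which proves the lemma.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<s<\min\{\sigma,\delta/A\}$. We apply Lemma \ref{key} in $\Omega_S$ to $u$ and $V^s+3\delta$. Condition (i) was checked above, and (ii) follows from \eqref{lateral}. By Lemma \ref{lower}, $u_0\le v_0\le v_s+3\delta$ holds $\mu$-a.e. Hence
\[
\int_K(u_t-V^s_t-3\delta)^+d\mu\le\int_K|u_t-u_0|\,d\mu+\int_K|V^s_t-v_s|\,d\mu\longrightarrow0
\]
as $t\to0+$, which is (iii). We conclude that
\[
u(t,z)\le v(t+s,z)+\kappa st+3\delta\quad\text{in }\Omega_S .
\]
Letting $s\to0$ gives $u\le v+3\delta$ in $\Omega_S$. Since $\delta>0$ and $S<T$ were arbitrary, $u\le v$ in $\Omega_T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT82} E. Bedford and B. A. Taylor, \textit{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

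\bibitem{Di09} S. Dinew, \textit{An inequality for mixed Monge-Amp\`ere measures}, Math. Z. \textbf{262} (2009), 1--15.

\bibitem{EGZ15} P. Eyssidieux, V. Guedj and A. Zeriahi, \textit{Weak solutions to degenerate complex Monge-Amp\`ere flows I}, Math. Ann. \textbf{362} (2015), 931--963.

\bibitem{GLZ20} V. Guedj, C. H. Lu and A. Zeriahi, \textit{Pluripotential K\"ahler-Ricci flows}, Geom. Topol. \textbf{24} (2020), 1225--1296.

\bibitem{GLZ21} V. Guedj, C. H. Lu and A. Zeriahi, \textit{The pluripotential Cauchy-Dirichlet problem for complex Monge-Amp\`ere flows}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{54} (2021), 889--944.

\bibitem{GZ17} V. Guedj and A. Zeriahi, \textit{Degenerate complex Monge-Amp\`ere equations}, EMS Tracts in Mathematics 26, European Mathematical Society, 2017.

\bibitem{Ka25} B. Kang, \textit{The pluripotential Cauchy-Dirichlet problem for the complex Monge-Amp\`ere flow with a general measure on the right-hand side}, arXiv:2501.16765.

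\bibitem{Ka25b} B. Kang, \textit{A general comparison principle for the pluripotential complex Monge-Amp\`ere flow}, arXiv:2511.06412.

\bibitem{Ka26} B. Kang, \textit{Weak solutions to the complex Monge-Amp\`ere flows on compact K\"ahler manifolds: general measures on the right-hand side}, arXiv:2603.11882.

\bibitem{Ot96} F. Otto, \textit{$L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations}, J. Differential Equations \textbf{131} (1996), 20--38.

\bibitem{ST17} J. Song and G. Tian, \textit{The K\"ahler-Ricci flow through singularities}, Invent. Math. \textbf{207} (2017), 519--595.

\bibitem{Su26} H. Sun, \textit{The Cauchy-Dirichlet problem for complex Hessian flows: from a priori estimates to pluripotential theory}, arXiv:2606.19713.

\end{thebibliography}
\end{document}
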